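# A proof of the Dirac eigenvalue estimate for DEC spin fill-ins without blow-up analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raulot bounded the spacetime mean curvature of the boundary of a spin initial data set in terms of the boundary Dirac operator, in dimensions 3 to 7. His proof constructs a complete Jang graph by geometric measure theory and solves a Dirac boundary problem on that possibly noncompact manifold. We give a short proof that stays on the original compact manifold. We keep the capillarity parameter in Jang's equation positive and absorb the resulting error with one explicit weight. The proof includes the equality case and the total mean curvature bound, and it works in every dimension.

## 1. Introduction

Let $(\Omega^n,g)$ be a smooth compact connected spin manifold with nonempty boundary $\Sigma$, and let $K$ be a smooth symmetric two-tensor. Put
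$$2\mu=R_g+(\operatorname{tr}_gK)^2-|K|_g^2,\qquad J=\operatorname{div}_gK-d\operatorname{tr}_gK .$$
Let $N$ be the outward unit normal, $H$ the mean curvature of $\Sigma$ (positive for Euclidean balls), and $P=\operatorname{tr}_\Sigma K$. Throughout we assume that the dominant energy condition (DEC) holds and that $\Sigma$ is untrapped:
$$\mu\ge |J|_g\ \text{ on }\Omega,\qquad H>|P|\ \text{ on }\Sigma .$$
Write $|\mathcal H|=\sqrt{H^2-P^2}$. For a component $\Sigma_j$ of $\Sigma$, with the induced metric and spin structure, let $\lambda(\Sigma_j)$ be the least absolute value of an eigenvalue of its Dirac operator $D^{\Sigma_j}$.

**Theorem.** *Let $n\ge2$ and let $\Sigma_j$ be any component of $\Sigma$.*

**(a)** *We have $\lambda(\Sigma_j)\ge\frac12\min_{\Sigma_j}|\mathcal H|$. In particular, $D^{\Sigma_j}$ has trivial kernel.*

**(b)** *Suppose equality holds in* (a). *Then $\Sigma$ is connected and $|\mathcal H|$ is constant. There is $u\in C^\infty(\Omega)$, vanishing on $\Sigma$, such that $g_0=g+du^2$ is Ricci-flat and carries a nonzero parallel spinor. The map $x\mapsto(x,u(x))$ embeds $(\Omega,g)$ isometrically in $(\Omega\times\mathbb R,\,g_0-dt^2)$ with second fundamental form $K$.*

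**(c)** *We have $\int_{\Sigma_j}|\mathcal H|\le C(\Sigma_j)$, where the constant depends only on the Riemannian spin manifold $\Sigma_j$.*

### Previous results

For $K=0$, the eigenvalue estimate is due to Hijazi, Montiel and Zhang [HMZ], and (c) is due to Bär [B2]. Raulot [R1] proved (a) for $n=3$ when $\Omega$ contains no apparent horizon. He then proved the Theorem for $3\le n\le7$ [R2, Theorems 1 and 3], stating (b) for a local immersion.

By Bär's inequality [B1], part (a) implies a bound for $\min|\mathcal H|$ in terms of the hyperspherical radius. Chow [C] proved that consequence in all dimensions, with rigidity, by a linear index argument. His theorems do not include (a) or (c).

The preprint [Q] also treats untrapped boundaries of spin initial data sets in dimensions $n\ge3$. I have seen only excerpts of it and claim no priority over it.

### What is new

The contribution is the proof. The argument of [R2] starts from the regularized Jang equation $\Theta(u)=\tau u$ and lets $\tau\to0$. The solutions may blow up along apparent horizons. That argument therefore needs:

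- compactness and regularity of almost minimizing boundaries, which impose $n\le7$;
- the structure of the blow-up set and completeness of the limit graph;
- Fredholm theory and a Reilly formula on noncompact manifolds;
- Kasue's compactness theorem, for the equality case.

We use none of these. For $\tau>0$ the graph is smooth and compact, and its scalar curvature inequality fails by at most a multiple of $\tau|u|$. The height $u$ is $1$-Lipschitz on the graph. So for $\tau=\varepsilon^3$, multiplying a solution of $D\Psi=\pm i\varepsilon\Psi$ by
$$(1+\varepsilon^2u^2)^{-1/2}$$
makes every error term $O(\varepsilon^2)|\Psi|^2$. Green's formula gives $\int|\Psi|^2=O(1/\varepsilon)$ whatever the graph looks like, so the total error is $O(\varepsilon)$. This proves (a) and (c) in Section 3. The equality case, in Section 4, uses one weak $H^1$ limit on the fixed manifold $(\Omega,g)$.

The shifted Dirac problem and the test spinors for (c) come from [B2]. Sending the shift to zero is from [R2], and the treatment of the divergence term is from [R1]. Brendle and Wang [BW] also keep a capillarity term positive, together with a shielding argument, in their proof of the positive energy theorem.

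Section 2 contains the three known lemmas that we use. Their proofs are included to show that they need only standard formulas and standard elliptic theory on a compact manifold.

## 2. Three known lemmas

### The geometry of a graph

For $u\in C^\infty(\Omega)$, with $\nabla$ the connection of $g$, set
$$\hat g=g+du^2,\qquad v=\sqrt{1+|du|_g^2},\qquad w=\frac{\nabla u}{v},\qquad h=\frac{\nabla^2u}{v},$$
$$A=h-K,\qquad q=A(w,\cdot),\qquad \Theta=\Theta(u)=\operatorname{tr}_{\hat g}A .$$
Hats refer to $\hat g$. Unmarked norms and inner products of tensors are also taken with $\hat g$. We have $|w|_g<1$ and $|du|_{\hat g}<1$. Viewing $h$ as an endomorphism by means of $g$, differentiation gives
$$d\log v=h(w,\cdot),\qquad \nabla_Xw=hX-h(w,X)\,w. \tag{1}$$

**Lemma 1** (Schoen–Yau [SY], Yau [Y]). *For every $u$,*
$$\hat R+2\widehat{\operatorname{div}}\,q-2|q|^2=2\big(\mu-J(w)\big)+|A|^2+\Theta^2+2\Theta\operatorname{tr}_gK+2w(\Theta). \tag{2}$$
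*If $u$ is locally constant along $\Sigma$ and $\Theta=0$ on $\Sigma$, then $\hat g$ and $g$ induce the same metric on $\Sigma$, and*
$$\hat H-q(\hat N)\ge|\mathcal H|. \tag{3}$$
*Both statements are local.*

*Proof.* Pull $K$ back to $(\Omega\times\mathbb R,g+dt^2)$. This product is foliated by the vertical translates of the graph of $u$. The leaves have metric $\hat g$, unit normal $\nu=w-v^{-1}\partial_t$ and second fundamental form $h$. The lapse is $1/v$, so $\nabla_\nu\nu$ is $\hat g$-dual to $a=d\log v$.

Put $b=K(w,\cdot)$, $m=\operatorname{tr}_{\hat g}h$, $p=\operatorname{tr}_{\hat g}K$ and $\kappa=K(w,w)$. Then $q=a-b$, $\Theta=m-p$ and $p=\operatorname{tr}_gK-\kappa$. The variation formula for mean curvature and the product rule give
$$\begin{aligned}
w(m)&=\widehat{\operatorname{div}}\,a-|a|^2-|h|^2-\operatorname{Ric}_g(w,w),\\
w(p)&=w(\operatorname{tr}_gK)-(\nabla_wK)(w,w)-2\langle a,b\rangle .
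\end{aligned}\tag{4}$$
The Gauss equation, and the splitting of $K$ and $\operatorname{div}K$ into parts tangent and normal to a leaf, give
$$\begin{aligned}
2\operatorname{Ric}_g(w,w)&=R_g-\hat R+m^2-|h|^2,\\
2\mu&=R_g+p^2+2p\kappa-|K|^2-2|b|^2,\\
J(w)&=(\nabla_wK)(w,w)-w(\operatorname{tr}_gK)+\widehat{\operatorname{div}}\,b-\langle h,K\rangle+m\kappa .
\end{aligned}$$
Substituting these in (4),
$$2w(\Theta)=\hat R+2\widehat{\operatorname{div}}\,q-2|q|^2-|A|^2-2\big(\mu-J(w)\big)-\Theta\,(m+p+2\kappa).$$
Since $m+p+2\kappa=\Theta+2\operatorname{tr}_gK$, this is (2).

On $\Sigma$ write $\nabla u=sN$. Then $\hat N=N/v$, $\hat H=H/v$ and $q(\hat N)=sA(N,N)/v^2$. The condition $\Theta=0$ says that
$$A(N,N)/v^2=-\operatorname{tr}_\Sigma A=P-sH/v .$$
Hence $\hat H-q(\hat N)=vH-sP>0$. Finally, $(vH-sP)^2=H^2-P^2+(sH-vP)^2$. ∎

### The regularized Jang equation

**Lemma 2** (see [SY] and [E, Lemma 2.2]). *For every $\tau>0$ there is $u\in C^\infty(\Omega)$ with*
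$$\Theta(u)=\tau u\ \text{ on }\Omega,\qquad u=0\ \text{ on }\Sigma .$$
*Moreover $v\le v_*$ on $\Sigma$, with $v_*$ independent of $\tau$.*

*Proof.* We use the continuity method, replacing $K$ by $\sigma K$ with $\sigma\in[0,1]$. For $\sigma=0$ take $u=0$. The linearized Dirichlet problem is invertible, because its zeroth-order coefficient is $-\tau<0$. By the gradient Hölder estimates and Schauder theory [GT, Chapters 13 and 6], it suffices to bound solutions in $C^1$, uniformly in $\sigma$.

*Height.* The maximum principle gives $\tau|u|\le\max|\operatorname{tr}_gK|$.

*Boundary gradient.* Let $r=\operatorname{dist}_g(\cdot,\Sigma)$. Choose $\delta>0$ so that $r$ is smooth on $\{r\le\delta\}$ and its level sets there satisfy $H_r>|P_r|$. On $\{r<\delta\}$ let $B=-L\log(1-r/\delta)$. Since $B'\ge L/\delta$ and $B''=B'^2/L$,
$$\pm\Theta(\pm B)=\frac{B''}{(1+B'^2)^{3/2}}-\frac{B'H_r}{\sqrt{1+B'^2}}\mp\sigma\Big(P_r+\frac{K(\nabla r,\nabla r)}{1+B'^2}\Big)=-H_r\mp\sigma P_r+O(L^{-2}).$$
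This is negative for a large $L$ independent of $\sigma$ and $\tau$. The function $u-B$ vanishes on $\Sigma$ and tends to $-\infty$ as $r\to\delta$. At a positive maximum of it we would have $0<\tau u=\Theta(u)\le\Theta(B)<0$. Thus $u\le B$, and likewise $u\ge-B$. So $|du|_g\le L/\delta$ on $\Sigma$.

*Interior gradient.* At an interior maximum of $v$ we have $a=0$ and $\widehat{\operatorname{div}}\,a\le0$. There (4) gives $\tau(v-v^{-1})=w(\Theta)\le C(g,K)$. ∎

### Spinors

Give $\Omega$ any metric that induces the given metric on $\Sigma$. In this subsection, $\nabla$, $R$, $H$, $N$ and the Dirac operator $D$ refer to that metric. We recall some standard facts; see [HMZ], [BB] and [B2, §2].

Along $\Sigma$ the spinor bundle splits orthogonally into the $\pm i$-eigenbundles $\mathbf S^\pm$ of Clifford multiplication by $N$. We write $\psi|_\Sigma=\psi_++\psi_-$. The boundary Dirac operator $\mathcal D$ is self-adjoint and interchanges $\mathbf S^+$ and $\mathbf S^-$. These data are intrinsic to $\Sigma$:

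- For odd $n$, the $\mathbf S^\pm$ are the half-spinor bundles of $\Sigma$, and $\mathcal D=D^\Sigma$.
- For even $n$, both are copies of the spinor bundle of $\Sigma$, and $\mathcal D$ acts as $D^\Sigma$ from each to the other.

We therefore identify these data for all such metrics. Call a section of $\mathbf S^+$ or of $\mathbf S^-$ *chiral*, and let $\|\cdot\|$ denote the norm of $L^2(\Sigma)$.

With the Hermitian product linear in the first variable, Green's formula and the spinorial Reilly formula are
$$2\operatorname{Im}\int_\Omega\langle D\psi,\psi\rangle=\|\psi_+\|^2-\|\psi_-\|^2, \tag{5}$$
$$\int_\Omega\Big(|\nabla\psi|^2+\frac R4|\psi|^2-|D\psi|^2\Big)+\frac12\int_\Sigma H|\psi|^2=\int_\Sigma\langle\mathcal D\psi,\psi\rangle=2\operatorname{Re}\int_\Sigma\langle\mathcal D\psi_\pm,\psi_\mp\rangle. \tag{6}$$

The boundary conditions $\psi_+=0$ and $\psi_-=0$ are local, elliptic and adjoint to each other [BB, §7.2 and Example 7.26]. So the Fredholm alternative and smoothness up to the boundary hold for them.

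**Lemma 3** (see [B2, §2]). *Let $\varepsilon>0$, or let $\varepsilon=0$ and $R\ge0$. For each $\varphi\in C^\infty(\Sigma,\mathbf S^\pm)$ there is a smooth spinor $\Psi$ with $D\Psi=\pm i\varepsilon\Psi$ and $\Psi_\pm=\varphi$. With $\eta=\Psi_\mp$, it satisfies*
$$\|\eta\|^2+2\varepsilon\int_\Omega|\Psi|^2=\|\varphi\|^2. \tag{7}$$

*Proof.* Let $\Phi$ solve the adjoint homogeneous problem $D\Phi=\mp i\varepsilon\Phi$, $\Phi_\mp=0$. By (5), $\|\Phi_\pm\|^2+2\varepsilon\int_\Omega|\Phi|^2=0$. If $\varepsilon>0$, then $\Phi=0$. If $\varepsilon=0$, then $\Phi$ vanishes on $\Sigma$ and is parallel by (6), so again $\Phi=0$. The Fredholm alternative gives $\Psi$, and (5) gives (7). ∎

## 3. The inequalities

Put $k=\max_\Omega|\operatorname{tr}_gK|$.

**Proposition 4.** *Let $\varphi$ be a smooth chiral spinor on $\Sigma$ and let $\varepsilon>0$. Let $u$ be given by Lemma 2 with $\tau=\varepsilon^3$. Then $(\Omega,\hat g)$ carries a smooth spinor $\psi$ with $\psi|_\Sigma=\varphi+\eta$, where $\eta$ has the opposite chirality and $\|\eta\|\le\|\varphi\|$, such that*
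$$\int_\Omega\Big(|\hat\nabla\psi|^2+\frac12|A|^2|\psi|^2\Big)d\mathrm{vol}_{\hat g}+\int_\Sigma|\mathcal H|\,|\psi|^2\le4\int_\Sigma|\mathcal D\varphi|\,|\eta|+(4+k)\,\varepsilon\|\varphi\|^2. \tag{8}$$

*Proof.* All integrals over $\Omega$ use $\hat g$. Take $\Psi$ and $\eta$ from Lemma 3 for the metric $\hat g$, and set
$$\psi=\chi\Psi,\qquad \chi=(1+\varepsilon^2u^2)^{-1/2}.$$
Since $\chi=1$ on $\Sigma$, we have $\psi|_\Sigma=\varphi+\eta$. By (7), $\|\eta\|\le\|\varphi\|$.

The DEC gives $\mu-J(w)\ge0$, and $w(\Theta)=\tau|du|_g^2/v\ge0$. So (2) yields
$$\hat R\ge|A|^2+2|q|^2-2\widehat{\operatorname{div}}\,q-2k\varepsilon^3|u| .$$
Integration by parts and the bound $\big|\langle q,d|\psi|^2\rangle\big|\le|q|^2|\psi|^2+|\hat\nabla\psi|^2$ give
$$\int_\Omega\big(|q|^2-\widehat{\operatorname{div}}\,q\big)|\psi|^2\ge-\int_\Omega|\hat\nabla\psi|^2-\int_\Sigma q(\hat N)|\psi|^2 .$$
Insert these two inequalities in twice (6). Then use (3), which applies because $u=\Theta=0$ on $\Sigma$. We find that the left side of (8) is at most
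$$4\int_\Sigma|\mathcal D\varphi|\,|\eta|+\int_\Omega\big(2|\hat D\psi|^2+k\varepsilon^3|u|\,|\psi|^2\big).$$

Since $|du|_{\hat g}<1$, we have $|d\chi|_{\hat g}\le\varepsilon$, and hence $|\hat D\psi|\le2\varepsilon|\Psi|$. Also $\varepsilon|u|\chi^2\le1$. By (7), the last integral is therefore at most
$$(8+k)\,\varepsilon^2\int_\Omega|\Psi|^2\le(4+k)\,\varepsilon\|\varphi\|^2 . \qquad ∎$$

**Proof of (a).** Write $\lambda=\lambda(\Sigma_j)\ge0$. On $\Sigma_j$ the operator $\mathcal D^2$ preserves $\mathbf S^\pm$ and has lowest eigenvalue $\lambda^2$. So there is a chiral $\varphi$, vanishing outside $\Sigma_j$, with $\|\varphi\|=1$ and $\|\mathcal D\varphi\|=\lambda$. For every $\eta$ of the opposite chirality,
$$4\int_\Sigma|\mathcal D\varphi|\,|\eta|\le4\lambda\|\eta\|_{L^2(\Sigma_j)}\le2\lambda\int_{\Sigma_j}|\varphi+\eta|^2. \tag{9}$$
Thus (8) gives
$$\int_\Omega\Big(|\hat\nabla\psi|^2+\frac12|A|^2|\psi|^2\Big)d\mathrm{vol}_{\hat g}+\int_{\Sigma\setminus\Sigma_j}|\mathcal H|\,|\psi|^2+\int_{\Sigma_j}\big(|\mathcal H|-2\lambda\big)|\psi|^2\le(4+k)\varepsilon. \tag{10}$$
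Since $\int_{\Sigma_j}|\psi|^2\ge1$, it follows that $\min_{\Sigma_j}|\mathcal H|-2\lambda\le(4+k)\varepsilon$. Let $\varepsilon\to0$. ∎

**Proof of (c).** In (8), use $|\psi|\ge|\varphi|$ on $\Sigma$ and $\|\eta\|\le\|\varphi\|$, and let $\varepsilon\to0$. For every chiral $\varphi$ we obtain
$$\int_\Sigma|\mathcal H|\,|\varphi|^2\le4\|\mathcal D\varphi\|\,\|\varphi\| .$$
Choose finitely many smooth sections $\varphi_\alpha$ of $\mathbf S^+|_{\Sigma_j}$ with no common zero. After dividing them by $(\sum_\alpha|\varphi_\alpha|^2)^{1/2}$, we have $\sum_\alpha|\varphi_\alpha|^2=1$. This choice involves only $\Sigma_j$. Extend the sections by zero to $\Sigma$ and sum:
$$\int_{\Sigma_j}|\mathcal H|\le4\sum_\alpha\|\mathcal D\varphi_\alpha\|\,\|\varphi_\alpha\|=:C(\Sigma_j). \qquad ∎$$

**Remark.** One can instead use $4|\mathcal D\varphi||\eta|\le|\mathcal H||\eta|^2+4|\mathcal D\varphi|^2/|\mathcal H|$ in (8). Letting $\varepsilon\to0$ and adding the two chiralities gives
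$$\int_\Sigma|\mathcal H|\,|\varphi|^2\le4\int_\Sigma\frac{|\mathcal D\varphi|^2}{|\mathcal H|}$$
for every spinor $\varphi$ on $\Sigma$. Hijazi, Montiel and Raulot [HMR] proved this for $n=3$ in the absence of apparent horizons.

## 4. The equality case

Assume $2\lambda=\min_{\Sigma_j}|\mathcal H|$, and keep $\varphi$ and $\psi$ from the proof of (a). Every term on the left of (10) is now nonnegative, so each tends to zero as $\varepsilon\to0$.

### Step 1. A weak limit on $(\Omega,g)$

We show that $\Sigma=\Sigma_j$, and that there are a smooth function $V>0$ and a smooth vector field $Z$, normal along $\Sigma$, with
$$dV=K(Z,\cdot),\qquad \nabla_XZ=V\,KX,\qquad V^2-|Z|_g^2=1. \tag{11}$$

In this step all function spaces refer to the fixed metric $g$, and $o(1)$ denotes a term tending to zero in $L^2(\Omega)$. Consider the Lipschitz fields
$$f=v^{-2}|\psi|,\qquad Y=fw,$$
which depend on $\varepsilon$. Since $g\le\hat g\le v^2g$, we have $d\mathrm{vol}_g\le d\mathrm{vol}_{\hat g}$ and, using Kato's inequality,
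$$v^{-2}\big|d|\psi|\big|_g\le|\hat\nabla\psi|,\qquad f|A|_g\le|\psi|\,|A|_{\hat g}.$$
By (10), both left sides are $o(1)$. Substituting $h=K+A$ in (1) therefore gives
$$df=-2K(Y,\cdot)+o(1),\qquad \nabla_XY=f\,KX-3K(Y,X)\,w+o(1). \tag{12}$$
As $|Y|_g\le f$, it follows that
$$\|f\|_{H^1}+\|Y\|_{H^1}\le C\|f\|_{L^2(\Omega)}+o(1).$$

On $\Sigma$ we have $f\ge v_*^{-2}|\varphi|$. By the trace inequality, $\|f\|_{L^2(\Omega)}$ is thus bounded away from zero for small $\varepsilon$. Divide $f$ and $Y$ by this norm. Then (12) still holds, and $f$ still tends to zero in $L^2(\Sigma\setminus\Sigma_j)$.

The pair $(f,Y)$ is now bounded in $H^1$. Along a sequence $\varepsilon\to0$ it converges to some $(f_0,Y_0)$ weakly in $H^1$, strongly in $L^2(\Omega)$ and $L^2(\Sigma)$, and almost everywhere. The limit satisfies
$$\|f_0\|_{L^2(\Omega)}=1,\qquad |Y_0|_g\le f_0,\qquad df_0=-2K(Y_0,\cdot).$$

Hence $|d\log(f_0+\delta)|_g\le2|K|_g$ for every $\delta>0$. Since $\Omega$ is compact and connected, the oscillation of $\log(f_0+\delta)$ is bounded independently of $\delta$. As $f_0\not\equiv0$, the function $f_0$ is Lipschitz and strictly positive on all of $\Omega$. But it vanishes on $\Sigma\setminus\Sigma_j$. Therefore $\Sigma=\Sigma_j$.

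Positivity of $f_0$ also shows that the bounded fields $w=Y/f$ converge almost everywhere to $Y_0/f_0$. So the second equation in (12) passes to the limit:
$$\nabla_XY_0=f_0\,KX-3f_0^{-1}K(Y_0,X)\,Y_0 .$$
By the product rule,
$$V=f_0^{-1/2},\qquad Z=f_0^{-3/2}Y_0$$
belong to $H^1$ and satisfy the first two equations in (11). These equations express all first derivatives of $(V,Z)$ linearly in $(V,Z)$, with smooth coefficients. So $V$ and $Z$ lie in every Sobolev space and are smooth up to the boundary. The same equations show that $V^2-|Z|_g^2$ is constant.

On $\Sigma$ each $Y$ is normal and satisfies $|Y|_g\le(1-v_*^{-2})^{1/2}f$. Both properties pass to the limit. Thus $Z$ is normal along $\Sigma$, and the constant $V^2-|Z|_g^2$ is positive. Rescaling $(V,Z)$ gives (11).

### Step 2. The parallel spinor

The system (11) describes a parallel unit timelike vector field along the initial data. We pass to the associated static metric, as in the Killing development of [BC]; see also [C].

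Let $\omega=g(Z,\cdot)$ and $g_0=g+\omega\otimes\omega$. The form $\omega$ is closed because $K$ is symmetric, and its pullback to $\Sigma$ vanishes. By (11), each local primitive $u$ of $\omega$ has $v=V$ and $h=K$. So $A$, $q$ and $\Theta$ vanish. By Lemma 1, the metric $g_0$ induces the given metric on $\Sigma$ and satisfies
$$R_{g_0}\ge0,\qquad H_{g_0}\ge|\mathcal H|\ge2\lambda .$$

Apply Lemma 3 to $g_0$ and $\varphi$, with $\varepsilon=0$. By (6) and (9), the resulting nonzero spinor $\Psi$ satisfies
$$2\int_\Omega|\nabla^{g_0}\Psi|^2\,d\mathrm{vol}_{g_0}+\int_\Sigma(H_{g_0}-2\lambda)|\Psi|^2\le0 .$$
So $\Psi$ is parallel, and hence $g_0$ is Ricci-flat. Since $|\Psi|$ is a positive constant, we also get $H_{g_0}=|\mathcal H|=2\lambda$.

### Step 3. The embedding

To see that $\omega$ is exact, solve $\Delta_{g_0}u=\operatorname{div}_{g_0}\omega$ with $u|_\Sigma=0$. The form $\xi=\omega-du$ is closed and $g_0$-coclosed, and its pullback to $\Sigma$ vanishes. Bochner's formula for the Ricci-flat metric $g_0$ gives
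$$\int_\Omega|\nabla^{g_0}\xi|_{g_0}^2\,d\mathrm{vol}_{g_0}+\int_\Sigma H_{g_0}|\xi|_{g_0}^2=0 .$$
As $H_{g_0}>0$, we get $\xi=0$. Thus $\omega=du$, $g_0=g+du^2$ and $\nabla^2u=VK$.

The graph of $u$ in $(\Omega\times\mathbb R,g_0-dt^2)$ has induced metric $g_0-du^2=g$. Its future unit normal is $\mathbf n=V(\partial_t+\nabla^{g_0}u)$. The function $t$ has zero Hessian in the product and restricts to $u$ on the graph. By the Gauss formula, the second fundamental form $\mathrm{II}$ of the graph therefore satisfies
$$\nabla^2u=dt(\mathbf n)\,\mathrm{II}=V\,\mathrm{II}.$$
Hence $\mathrm{II}=K$, which proves (b). ∎

For $n=3$ the Ricci-flat metric $g_0$ is flat, so the ambient product is locally Minkowski space.
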